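\documentclass[12pt]{article}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sew}{\operatorname{sew}}
\newcommand{\head}[1]{\vspace{.15cm}\noindent{\bf #1}}

\title{\large\bf Hyperbolic Kaku vertices at all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperbolic Kaku vertices of Bernardes and Portugal assign the length $L+\lambda|\alpha|$ to a string of lightcone momentum $\alpha$, and are known only at tree level. We extend the closed string vertices to all genera. For every $L>0$ and $\lambda\geq0$, and with stubs of any positive length, we give an explicit solution of the geometric quantum master equation whose genus zero part is the known one. There is no cutoff on the momenta, and the Feynman diagrams cover moduli space with degree one. The stubs cannot be omitted when $\lambda>0$, since the master equation then has no locally finite solution at one loop. If the string length is instead a bounded function of the momentum, no stubs are needed, and we find the unique hyperbolic solution in closed form. As a special case, this extends the quantum hyperbolic vertices from $L\leq2\operatorname{arcsinh}1$ to all $L$.
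\end{abstract}

\tableofcontents

\section{Introduction}

A closed string field theory (SFT) is specified by its vertices, which are families of Riemann surfaces with local coordinates obeying a geometric master equation \cite{Z,SZ}. Two classic choices are the polyhedral vertices \cite{SaadiZ,KKS}, in which all strings have the same length, and the lightcone vertex \cite{Mandelstam}, in which the length of a string is its lightcone momentum. For open strings, the analogous choices are connected by the Kaku vertices \cite{Kaku,EM}.

Hyperbolic geometry gives explicit vertices at every genus. The hyperbolic vertices of Costello and Zwiebach \cite{CZ} consist of surfaces with borders of length $L$ and no shorter closed geodesic. They solve the classical master equation for all $L$, and the quantum one for $L\leq L_*=2\operatorname{arcsinh}1$ (see also \cite{ABO}). In this range they obey a topological recursion \cite{FVM}, and Yu has recently treated them at the level of chains and proved a uniqueness theorem \cite{Yu}.

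Bernardes and Portugal \cite{BP} allowed the border lengths to depend on the momenta. Their hyperbolic Kaku vertices form a two parameter family, with the polyhedral and lightcone vertices as limits. The construction is restricted to genus zero, and the extension to higher genus is left there as an open problem, because the external states do not determine the loop momenta. There is also a second difficulty. The strings in a loop can be arbitrarily long, so the collar argument of \cite{CZ} does not apply.

In this paper we solve this problem for closed strings. We treat the momentum as a cohomology class on the surface, and construct vertices for every genus and every class. At genus zero they are the vertices of \cite{BP} with stubs, which may be arbitrarily short. We also prove that the stubs cannot be removed. When the string length is a bounded function of the momentum this obstruction is absent, and the vertices are given by a single alternating sum. For constant length, that sum removes the restriction $L\leq L_*$. Our vertices are chains in which a surface can occur with negative multiplicity. As explained in \cite{CZ}, chains are sufficient for SFT.

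Several ingredients come from earlier work. Sums over multicurves were studied by Andersen, Borot and Orantin \cite{ABO}. F{\i}rat and Valdes-Meller \cite{FVM} used such a sum, for a constant threshold $L\leq L_*$, to describe systolic regions with unequal borders. Adding stubs by absorbing short propagators into the vertices is standard \cite{Z,MPRV}, and graphs whose edge parameters interpolate between contraction and cutting go back to Boardman and Vogt \cite{BV}. The main new ingredient is a rule that makes the length of an internal string depend on the loops to which it belongs.

Section \ref{review} collects the background and formulates the master equation with loop momenta. Section \ref{nostubs} treats vertices without stubs and derives the obstruction. Section \ref{quantum} contains the main construction and its proof, and Section \ref{conclusion} lists what remains open. Appendix \ref{app} shows that the obstruction also occurs at physical values of the loop momenta.

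\section{Review of hyperbolic and Kaku vertices}
\label{review}

Let $S$ be an oriented surface of genus $g$ with $n$ borders, where $2g-2+n>0$. By a {\it curve} we mean an isotopy class of simple closed curves that are neither contractible nor parallel to a border. A {\it multicurve} $\Gamma$ is a possibly empty set of distinct, disjoint curves. It has at most $3g-3+n$ elements. We write $\ell_\gamma$ for the length of the geodesic in the class $\gamma$. The {\it modulus} of a flat cylinder is its height divided by its circumference.

\subsection{Hyperbolic vertices}

A hyperbolic surface with geodesic borders becomes a punctured surface with local coordinates when a semi-infinite flat cylinder is grafted to each border. The hyperbolic vertex is the set of such surfaces with borders of length $L$ and $\ell_\gamma\geq L$ for all curves. For $L\leq L_*$ these vertices solve the quantum master equation, and their Feynman diagrams cover moduli space with degree one \cite{CZ}.

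We will use four standard facts \cite{Buser}.
\begin{itemize}
\item[(H1)] The lengths and twists $(\ell_\gamma,\tau_\gamma)$ of a pants decomposition are global coordinates on Teichm\"uller space with fixed border lengths. The orientation $\prod d\ell_\gamma\wedge d\tau_\gamma$ is independent of the decomposition \cite{Wolpert}.
\item[(H2)] A simple geodesic $\gamma$ has on each side an embedded collar of width $w$, where $\sinh w\,\sinh(\ell_\gamma/2)=1$. The collar meets no simple closed geodesic disjoint from $\gamma$. If $\delta$ crosses $\gamma$, then $\sinh(\ell_\gamma/2)\sinh(\ell_\delta/2)>1$. In particular, curves of length at most $L_*$ are disjoint.
\item[(H3)] Only finitely many curves have length below a given constant somewhere on a given compact subset of Teichm\"uller space. The same holds for curves that are cores of annuli of modulus at least $\mu>0$, since their Poincar\'e length is at most $\pi/\mu$.
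\item[(H4)] Surfaces with border lengths in $[\eps,M]$ and no curve shorter than $\eps>0$ form a compact set modulo the mapping class group, which acts properly discontinuously. Compactness follows from the existence of a pants decomposition whose lengths are bounded by the larger of the area and the total border length \cite{Parlier}.
\end{itemize}

\head{Stubs.} To add stubs of modulus $s$ to a set of vertices, one lets each local coordinate patch begin at modulus $s$ along its cylinder. One also includes in the vertices all Feynman diagrams whose propagators have modulus at most $2s$.

\subsection{Hyperbolic Kaku vertices}

The family of \cite{BP} has parameters $(r,\theta)$. Setting $L=r\cos\theta$ and $\lambda=r\sin\theta$, a string of momentum $a$ has length
\begin{align}\label{law}
F(a)=L+\lambda|a|.
\end{align}
For momenta $\alpha_i$ with $\sum\alpha_i=0$, the genus zero vertex consists of the surfaces with border lengths $F(\alpha_i)$ that obey the geodesic bounds
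\begin{align}\label{bounds}
\ell_\gamma\geq F(\alpha_\mathcal{I}),\qquad \alpha_\mathcal{I}=\sum_{i\in\mathcal I}\alpha_i,
\end{align}
where $\mathcal I$ is the set of borders on one side of $\gamma$. We take $0<r<\infty$ and $0\leq\theta<\pi/2$, so that $L>0$. The edge $\theta=\pi/2$ is discussed in Section \ref{treestub}.

\subsection{Loop momenta}

A conserved flow of momentum through $S$ is a class $\alpha\in H^1(S,\mathbb R)$. Its periods on the borders are the $\alpha_i$, and its remaining $2g$ periods are the loop momenta. We write $F_\gamma=F(\alpha(\gamma))$, which does not depend on the orientation of $\gamma$. We denote by $\T(S,\alpha)$ the Teichm\"uller space of hyperbolic metrics with border lengths $F(\alpha_i)$.

The current $*dX^+$ that carries this momentum has a regular operator product with itself, so all its periods can be specified together. This leads us to define a vertex as a chain $\V(S,\alpha)$ of marked surfaces with local coordinates, of dimension $6g-6+2n$, given for each $\alpha$ and compatible with diffeomorphisms of $S$. In the action one integrates over the chain and over the loop momenta, and divides by the mapping class group. For disconnected $S$ we take the product of the vertices of the components.

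Chains are sums of piecewise smooth maps from oriented manifolds with corners, and are identified when they give the same integrals. We require them to be {\it locally finite}: over a compact subset of Teichm\"uller space only finitely many terms contribute, each through a compact set.

\head{The master equation.} Let $S_\gamma$ be $S$ cut along $\gamma$, with the restricted class $\alpha$. On marked surfaces, the equation $\partial\V+\hbar\Delta\V+\frac12\{\V,\V\}=0$ reads
\begin{align}\label{master}
\partial\V(S,\alpha)+\sum_\gamma\sew_\gamma\V(S_\gamma,\alpha)=0.
\end{align}
Here $\sew_\gamma$ sews the two new borders with all twists $\tau_\gamma\in\mathbb R$, oriented by $d\tau_\gamma$. Separating curves give the bracket. Nonseparating curves give $\Delta$, with $\alpha(\gamma)$ the momentum of the sewn state. The symmetry factors appear on dividing by the mapping class group. As in \cite{CZ,BP}, consistency of the vertices will mean this geometric equation.

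\head{Physical loop momenta.} On a punctured surface $X$ there is a harmonic function $H$, unique up to a constant, with a logarithmic singularity of flux $\alpha_i$ at the $i$-th puncture. It is the time coordinate of the Mandelstam diagram \cite{GW}. The path integral over $X^-$ sets $X^+$ proportional to $H$, so we call
\begin{align}
\alpha_X(\gamma)=\oint_\gamma *dH
\end{align}
the {\it physical class}. We will solve \eqref{master} for all classes, since a vertex inside a Feynman diagram sees the physical class of the whole diagram.

\section{Vertices without stubs}
\label{nostubs}

We first let $F$ be any even function with $0<F_-\leq F\leq F_+<\infty$. Examples are a constant $L$ of any size, and the function $L+\lambda\min(|a|,A)$, which agrees with \eqref{law} below a cutoff $A$. Call a curve {\it short} if $\ell_\gamma<F_\gamma$. We define the vertex by giving each surface $Y\in\T(S,\alpha)$ the multiplicity
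\begin{align}\label{mult}
m(Y,\alpha)=\sum_\Gamma(-1)^{|\Gamma|}\prod_{\gamma\in\Gamma}\mathbf 1[\ell_\gamma<F_\gamma],
\end{align}
and then grafting. The sum is over all multicurves, and $\mathbf 1[\cdot]$ is $1$ if the condition holds and $0$ otherwise.

If $F=L\leq L_*$, the short curves are disjoint. Then $m=\prod_\gamma(1-\mathbf 1[\ell_\gamma<L])$, which is the hyperbolic vertex. In general short curves can cross. On the one-holed torus any two curves cross, so $m$ is one minus the number of short curves, and it can be negative.

\subsection{Consistency and uniqueness}
\label{consistency1}

We claim that \eqref{mult} is locally finite, stays away from degenerate surfaces uniformly in $\alpha$, and solves \eqref{master} at every genus. Sewing without stubs produces hyperbolic surfaces, so we can work in $\T(S,\alpha)$.

\head{Support.} Short curves have length below $F_+$, so the sum is locally finite by (H3). Choose $0<\eps_0\leq F_-$ with $\sinh(\eps_0/2)\sinh(F_+/2)\leq1$. If $\ell_\gamma<\eps_0$, then $\gamma$ is short, and by (H2) no short curve crosses it. The terms of \eqref{mult} then cancel in pairs $\Gamma$ and $\Gamma\cup\{\gamma\}$. By (H4), $m$ is supported over a compact part of moduli space that does not depend on $\alpha$.

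\head{Master equation.} The vertex is $\sum_\Gamma(-1)^{|\Gamma|}N_\Gamma$, where $N_\Gamma$ is the region in which $\ell_\gamma\leq F_\gamma$ for all $\gamma\in\Gamma$. By (H1) this is a manifold with corners, with one face $\ell_\delta=F_\delta$ for each $\delta\in\Gamma$. The outward normal to that face is $\partial/\partial\ell_\delta$, so the oriented face is $\sew_\delta N_{\Gamma\setminus\delta}(S_\delta)$. Multicurves of $S$ that contain $\delta$ correspond to multicurves $\Gamma'$ of $S_\delta$. Hence
\begin{align}
\partial\sum_\Gamma(-1)^{|\Gamma|}N_\Gamma=-\sum_\delta\sew_\delta\sum_{\Gamma'}(-1)^{|\Gamma'|}N_{\Gamma'}(S_\delta),
\end{align}
which is \eqref{master}.

\head{Uniqueness.} Consider another solution given by multiplicity functions on the spaces $\T(S,\alpha)$. Suppose it equals $1$ on pairs of pants and vanishes when some curve is sufficiently small. By induction on $3g-3+n$, its difference from \eqref{mult} has no boundary. The difference is therefore constant on the connected space $\T(S,\alpha)$, and the constant is zero because both functions vanish near degenerations. For $F=L\leq L_*$ this uniqueness was shown in \cite{Yu}.

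\subsection{Tree level}
\label{tree}

At genus zero the momenta through curves take finitely many values, so \eqref{mult} also makes sense for the function \eqref{law}. We show that it then equals the region \eqref{bounds}. By uniqueness, it suffices to show that this region solves the genus zero master equation. That is the consistency result of \cite{BP}, where the closed string case is treated briefly. We give a different, direct proof.

Suppose that $\ell_\delta=F_\delta$ and that all curves disjoint from $\delta$ obey their bounds. We claim that $\ell_\gamma>F_\gamma$ for every $\gamma$ that crosses $\delta$. Orient the two geodesics so that $\alpha(\gamma)\geq0$ and $\alpha(\delta)\geq0$. Since $\delta$ separates, it cuts $\gamma$ into $N\geq2$ arcs $c_j$, each lying on one side of $\delta$. Let $d_j$ be the arc of $\delta$ that runs in the positive direction from the end of $c_j$ to its start.

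The loop $\gamma_j=c_jd_j$ is simple and can be pushed off $\delta$. It is not contractible, because geodesics form no bigons. So it is homotopic to a border, to $\delta$, or to a curve disjoint from $\delta$. As it has corners, its length is strictly greater than $F(\alpha(\gamma_j))\geq L+\lambda\alpha(\gamma_j)$.

The sum of the $d_j$ is a cycle, so it equals $K\delta$ for an integer $K$. Each $d_j$ is a proper arc of $\delta$, so $K\leq N-1$. Adding the $N$ inequalities gives
\begin{align}
\ell_\gamma+K\ell_\delta>NL+\lambda\alpha(\gamma)+K\lambda\alpha(\delta).
\end{align}
Since $\ell_\delta=L+\lambda\alpha(\delta)$, we find $\ell_\gamma>(N-K)L+\lambda\alpha(\gamma)\geq F_\gamma$, as claimed.

It follows that the saturated curves at a point of the region \eqref{bounds} are disjoint, so the region is a manifold with corners. It also follows that its face $\ell_\delta=F_\delta$ consists of all sewings of the two smaller regions. This is the genus zero master equation.

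\subsection{The obstruction at one loop}
\label{obstruction}

Now take the function \eqref{law} with $\lambda>0$, and no stubs. We show that \eqref{master} has no locally finite solution on the one-holed torus for any $\alpha\neq0$, whatever local coordinates are used at genus one.

The second term of \eqref{master} is fixed by the cubic vertex. It is the sum over all curves $\delta$ of the lines $W_\delta=\{\ell_\delta=F_\delta\}$ in the two dimensional space $\T(S,\alpha)$. Choose $\gamma$ with $\alpha(\gamma)\neq0$ and a curve $\delta_0$ that crosses it once. Let $\delta_k$ be the image of $\delta_0$ under $k$ Dehn twists about $\gamma$. On a fixed surface, $\ell_{\delta_k}=k\ell_\gamma+O(1)$ and $|\alpha(\delta_k)|=k|\alpha(\gamma)|+O(1)$ as $k\to\infty$. Thus
\begin{align}\label{spiral}
\ell_{\delta_k}-F_{\delta_k}=k\big(\ell_\gamma-\lambda|\alpha(\gamma)|\big)+O(1).
\end{align}
Take a compact path from a surface with $\ell_\gamma<\lambda|\alpha(\gamma)|$ to one with $\ell_\gamma>\lambda|\alpha(\gamma)|$. By \eqref{spiral}, it meets $W_{\delta_k}$ for all large $k$. These lines are distinct, analytic and properly embedded, so they cannot cancel, and their total length near the path is infinite. Their sum is therefore not the boundary of a locally finite chain.

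Appendix \ref{app} shows that, for $L\geq50$, the same accumulation occurs in a Feynman diagram evaluated on its physical class.

\section{Quantum hyperbolic Kaku vertices}
\label{quantum}

We return to the function \eqref{law}, with no cutoff. Fix a stub modulus $s>0$ and let $\eps=\min(L,L_*)$.

The vertex is assembled from hyperbolic pieces with no curve shorter than $\eps$, joined along seams. As its parameter grows, a seam passes from a geodesic of length $\eps$ to a cylinder of circumference $F_\gamma$ and modulus $2s$. To reproduce \eqref{bounds}, a separating seam must reach its full length before its cylinder opens. To avoid the obstruction, a seam that closes a loop must open its cylinder first. A seam can become separating when other seams are cut, so we need to interpolate between the two orders.

\head{The seams.} Given a multicurve $\Gamma$, assign a parameter $u_\gamma\geq0$ to each of its curves, and set
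\begin{align}\label{tp}
t_\gamma=s\,(u_\gamma-1)_+,\qquad p_\gamma=\min\big((u_\gamma-2)_+,1\big),
\end{align}
where $x_+=\max(x,0)$. We call $\gamma$ {\it wide} if $u_\gamma>2$. Only wide curves have $p_\gamma>0$, and they have $t_\gamma>s$. Define
\begin{align}\label{beta}
\beta_\gamma=\sum_{\Gamma'\subseteq\Gamma\setminus\gamma}\mathbf 1[\gamma\text{ separates its component of }S\setminus\Gamma']\prod_{\delta\in\Gamma'}p_\delta\prod_{\delta\in\Gamma\setminus(\Gamma'\cup\gamma)}(1-p_\delta).
\end{align}
This is the probability that $\gamma$ is separating after each other seam $\delta$ has been cut independently with probability $p_\delta$. The length of the seam is
\begin{align}\label{f}
f_\gamma=\eps+(F_\gamma-\eps)\big[\beta_\gamma\min(u_\gamma,1)+(1-\beta_\gamma)\,p_\gamma\big],
\end{align}
which lies in $[\eps,F_\gamma]$. Two properties follow directly from these formulas.
\begin{itemize}
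\item[(a)] If $u_\delta=0$, then $(f_\delta,t_\delta)=(\eps,0)$, and the data of the other seams are those of the multicurve $\Gamma\setminus\delta$ on $S$.
\item[(b)] If $u_\delta\geq3$, then $f_\delta=F_\delta$, and the data of the other seams are those of the multicurve $\Gamma\setminus\delta$ on $S_\delta$. At $u_\delta=3$ we have $t_\delta=2s$.
\end{itemize}

\head{The vertices.} Let $C_\Gamma$ be the set of pairs $(u,Y)\in[0,3]^\Gamma\times\T(S,\alpha)$ such that
\begin{align}\label{cell}
\ell_\gamma=f_\gamma(u)\ \text{ for }\gamma\in\Gamma,\qquad \ell_\delta\geq\eps\ \text{ for all }\delta\notin\Gamma\text{ disjoint from }\Gamma.
\end{align}
By (H2), the curves that saturate the inequalities are disjoint, so together with $\Gamma$ they extend to a pants decomposition. By (H1) and (H3), $C_\Gamma$ is a manifold with corners of dimension $6g-6+2n$. We orient it by
\begin{align}\label{orient}
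\prod_{\gamma\in\Gamma}(-du_\gamma\wedge d\tau_\gamma)\prod_{\delta\notin\Gamma}d\ell_\delta\wedge d\tau_\delta,
\end{align}
where $\delta$ runs over the rest of the decomposition.

The map $\Phi$ inserts into $Y$ a flat cylinder of modulus $t_\gamma$ along each $\gamma\in\Gamma$, and grafts the external cylinders with stubs of modulus $s$. The resulting metric is continuous, and the external lengths are $L+\lambda|\alpha_i|$ at every genus. The {\it quantum hyperbolic Kaku vertices} are
\begin{align}\label{vertex}
\V(S,\alpha)=\sum_\Gamma\Phi(C_\Gamma).
\end{align}

For example, on the one-holed torus $\Gamma$ has at most one curve, and $\beta_\gamma=0$. The vertex consists of the region where all $\ell_\gamma\geq\eps$, together with two pieces for each curve. In the first, a cylinder of circumference $\eps$ grows to modulus $s$. In the second, its modulus grows to $2s$ while its circumference goes from $\eps$ to $F_\gamma$.

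\head{Theorem.} {\it Let $L>0$, $\lambda\geq0$ and $s>0$. For all $g$, $n$ and $\alpha$, the vertices \eqref{vertex} have the following properties.
\begin{enumerate}
\item They are locally finite.
\item They solve the quantum master equation \eqref{master}.
\item At genus zero they are the hyperbolic Kaku vertices with stubs $s$. For $\lambda=0$ and $L\leq L_*$ they are the hyperbolic vertices with stubs $s$ at every genus.
\item For fixed external momenta, the surfaces $X$ that occur in $\V(S,\alpha)$ with $\alpha=\alpha_X$ lie in a compact subset of $\mathcal M_{g,n}$.
\item Their Feynman diagrams cover Teichm\"uller space with degree one.
\end{enumerate}}
We prove these statements in order.

\subsection{Finiteness}
\label{finite}

We first show that the momenta of the wide seams control all the seam lengths. Suppose that $|\alpha(\delta)|\leq A$ for every wide $\delta\in\Gamma$. Let $\gamma\in\Gamma$ be a seam that is not wide and has $f_\gamma\neq\eps$. By \eqref{f}, $\beta_\gamma>0$. By \eqref{beta}, $\gamma$ becomes separating after cutting some wide seams. One side of $\gamma$ is then bounded by $\gamma$, by external borders, and by wide seams, each occurring at most twice. Momentum conservation bounds $|\alpha(\gamma)|$, and we conclude that every seam satisfies
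\begin{align}\label{M}
\eps\leq f_\gamma\leq M,\qquad M=L+\lambda\Big(\sum_i|\alpha_i|+2(3g-3+n)A\Big).
\end{align}

Now fix $\alpha$ and a compact subset $\mathcal K$ of the Teichm\"uller space of punctured surfaces. Consider the points of all the $C_\Gamma$ whose surface $X$ lies in $\mathcal K$. A wide seam is the core of an annulus of modulus greater than $s$ in $X$. By (H3), only finitely many curves occur as wide seams. Their momenta are bounded, so \eqref{M} holds with a single $M$.

By (H2), every seam then has a one-sided collar in $Y$ whose modulus is bounded below in terms of $M$. This collar meets no other seam, so it embeds conformally in $X$. Applying (H3) again, only finitely many multicurves $\Gamma$ occur.

It remains to show that each $C_\Gamma$ maps properly. The set $C_\Gamma$ depends on $\alpha$ only through the border lengths and the numbers $F_\gamma$ with $\gamma\in\Gamma$. So it is preserved by the mapping classes that fix every border and every curve of $\Gamma$. The quotient by this group is compact: the pieces range over a compact set by (H4), the twists are reduced by Dehn twists, and $u$ lies in a cube. Since $\Phi$ is equivariant and the group acts properly discontinuously on the target, the preimage of $\mathcal K$ is compact.

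\subsection{Consistency of the vertices}
\label{consistency2}

The manifold $C_\Gamma$ has three kinds of faces. They are $\ell_\delta=\eps$ for a curve $\delta\notin\Gamma$ disjoint from $\Gamma$, and $u_\delta=0$ or $u_\delta=3$ for $\delta\in\Gamma$.

Compare the face $\ell_\delta=\eps$ of $C_\Gamma$ with the face $u_\delta=0$ of $C_{\Gamma\cup\delta}$. By (a), they have the same seam lengths and the same map $\Phi$. Their definitions differ only in that the first also bounds the curves crossing $\delta$. These extra bounds hold automatically by (H2), because $\eps\leq L_*$. So the two faces coincide. Their outward normals are $-\partial/\partial\ell_\delta$ and $-\partial/\partial u_\delta$. By \eqref{orient} they carry the orientations $-d\tau_\delta$ and $+d\tau_\delta$, and they cancel.

On the face $u_\delta=3$, property (b) says that cutting along $\delta$ gives an arbitrary point of $C_{\Gamma\setminus\delta}(S_\delta)$. The twist $\tau_\delta$ is free, since \eqref{cell} involves no curve that crosses $\delta$. The cylinder of modulus $2s$ consists of the stubs of the two new borders. The orientation is $-d\tau_\delta$, so this face contributes $-\sew_\delta\Phi(C_{\Gamma\setminus\delta}(S_\delta))$.

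Local finiteness allows us to regroup the faces. Summing over $\delta$ and over the multicurves that contain it gives \eqref{master}.

\subsection{Tree level and limits}
\label{treestub}

At genus zero every curve separates, so $\beta_\gamma=1$. Split $\Gamma$ into the seams $\Gamma_1$ with $u_\gamma\leq1$ and the seams $\Gamma_2$ with $u_\gamma>1$. A seam of $\Gamma_2$ is a propagator of circumference $F_\gamma$ and modulus at most $2s$. A seam of $\Gamma_1$ has no cylinder, and its length runs over $[\eps,F_\gamma]$ with the orientation opposite to (H1).

Fix $\Gamma_2$ and sum over $\Gamma_1$. A generic hyperbolic metric on a component of $S\setminus\Gamma_2$ then has multiplicity
\begin{align}
\sum_{\Gamma_1}(-1)^{|\Gamma_1|}\,\mathbf 1[\text{no curve disjoint from }\Gamma_1\text{ is shorter than }\eps]\prod_{\gamma\in\Gamma_1}\mathbf 1[\eps\leq\ell_\gamma<F_\gamma].
\end{align}
Curves shorter than $\eps$ are disjoint. So the first indicator equals $\sum_{\Gamma_0}(-1)^{|\Gamma_0|}\prod_{\gamma\in\Gamma_0}\mathbf 1[\ell_\gamma<\eps]$, summed over multicurves disjoint from $\Gamma_1$. Collecting the terms with a given $\Gamma_0\cup\Gamma_1$ produces \eqref{mult}, which is the region \eqref{bounds} by Section \ref{tree}. Thus \eqref{vertex} is the sum of all tree diagrams of the hyperbolic Kaku vertices with propagators of modulus at most $2s$. These are the vertices of \cite{BP} with stubs.

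\head{The hyperbolic vertices.} If $\lambda=0$ and $L\leq L_*$, then $f_\gamma=L$ at every genus. The map $\Phi$ is independent of $u_\gamma$ on $[0,1]$, so this range contributes nothing. What remains are the hyperbolic vertices joined by propagators of modulus at most $2s$.

\head{The edge $\theta=\pi/2$.} Here a string of zero momentum has zero length, and no cylinder can be grafted to it. We can instead use $F(a)=\max(\eps,r|a|)$, with any $0<\eps\leq L_*$. The proofs of statements 1, 2, 4 and 5 are unchanged, apart from the value of $M$. The argument of Section \ref{tree} also works with $L=0$. So at genus zero we recover the vertices of \cite{BP} with stubs whenever $r|\alpha_\mathcal I|\geq\eps$ for all nonempty proper subsets $\mathcal I$.

\subsection{Physical loop momenta}

Let $P=\frac12\sum_i|\alpha_i|$ be the total incoming momentum. We claim that if $\gamma$ is the core of an annulus of modulus $s$ in $X$, then
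\begin{align}\label{flux}
|\alpha_X(\gamma)|\leq\frac{2P}{d},\qquad d=\min(1,s/2).
\end{align}
If $P=0$, then $H$ is constant and there is nothing to prove. Otherwise, a generic level set of $H$ separates the incoming from the outgoing punctures, so the integral of $|\nabla H|$ along it equals $P$.

Write the annulus as $Z=[0,s]\times\mathbb R/\mathbb Z$ with its flat metric, and let $Z'$ be its middle half. Let $J=H(Z')$ and $Z_J=Z\cap H^{-1}(J)$. For a regular value in $J$, take a component of the level set in $Z$ that meets $Z'$. If it is closed, it winds around $Z$ by the maximum principle. Otherwise both its ends lie on $\partial Z$. In either case its length is at least $d$. The coarea formula gives
\begin{align}
I\equiv\int_{Z_J}|\nabla H|\geq d\,|J|,\qquad\int_{Z_J}|\nabla H|^2\leq P|J|.
\end{align}
The area of $Z_J$ is at most $s$, so the Cauchy--Schwarz inequality gives $I^2\leq sP|J|\leq sPI/d$. Hence $I\leq sP/d$. Every circle of $Z'$ carries the flux $\alpha_X(\gamma)$, so $I\geq\frac s2|\alpha_X(\gamma)|$. This proves \eqref{flux}.

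When $\alpha=\alpha_X$, the bound \eqref{M} therefore holds with $A=2P/d$, independently of $X$. The hyperbolic pieces range over a compact set by (H4), the cylinders have modulus at most $2s$, and there are finitely many topological types of $\Gamma$. So $X$ lies in a compact subset of $\mathcal M_{g,n}$.

\subsection{Covering of moduli space}

By (b), a seam with $u_\gamma>3$ consists of two stubs and a propagator of modulus $s(u_\gamma-3)$. The sum of all Feynman diagrams is therefore \eqref{vertex} with $u\in[0,\infty)^\Gamma$. Over a compact set $\mathcal K$ the moduli $t_\gamma$ are bounded, since Poincar\'e lengths are bounded below there. So Section \ref{finite} shows that this chain is locally finite, and Section \ref{consistency2} shows that it has no boundary. Its projection to Teichm\"uller space thus has a well defined degree.

Replace $F$ by $\eps+\kappa(F-\eps)$ on both seams and borders, and let $\kappa$ go from $1$ to $0$. The estimates of Section \ref{finite} are uniform in $\kappa$. This is therefore a proper homotopy of cycles, and it preserves the degree. At $\kappa=0$ we have the Feynman diagrams of the hyperbolic vertices with border length $\eps\leq L_*$, whose degree is one \cite{CZ}. This completes the proof of the theorem.

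\section{Conclusion}
\label{conclusion}

The closed string hyperbolic Kaku vertices extend to all genera once stubs are added. Any positive stub length is enough, while zero stub length is obstructed for every $\lambda>0$. The obstruction comes from curves that spiral many times around a handle, whose geodesic bound can grow faster than their length. For bounded string lengths this cannot happen, and \eqref{mult} is the unique hyperbolic solution. In particular, it gives quantum hyperbolic vertices for every border length.

Our results concern the geometric master equation, and we have not studied the convergence of sums over string states. We have also not taken the flat limit $r\to\infty$ at higher genus, where our estimates are not uniform. It would be interesting to reach the cubic lightcone theory at loop level in such a limit. Finally, open string loops require an open-closed theory, to which the rule \eqref{f} would have to be adapted.

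\appendix

\section{The obstruction at physical momenta}
\label{app}

Let $\lambda>0$ and $L\geq50$, with no stubs. Consider the torus with two borders, of momenta $\pm\alpha_1$ and length $b=L+\lambda\alpha_1$, where $\alpha_1$ is large and fixed. Let $\sigma$ be a curve that cuts off a one-holed torus, and let $\delta$ be a curve inside that torus. The tadpole diagram with two cubic vertices and collapsed propagators, evaluated on the physical class, consists of the surfaces with
\begin{align}\label{tadpole}
\ell_\sigma=L,\qquad\ell_\delta=L+\lambda|\alpha_X(\delta)|.
\end{align}
We show that \eqref{tadpole} has solutions with $|\alpha_X(\delta)|\to\infty$ on a compact family of surfaces.

\head{A symmetric surface.} Take a pair of pants $D$ with borders $\partial_1$, $\gamma$ and $\eta$, of lengths $b$, $c$ and $2(e_1+e_2)$, where
\begin{align}
\sinh(L/4)\sinh e_1=\cosh(b/2),\qquad\sinh(L/4)\sinh e_2=\cosh(c/2).
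\end{align}
By the formula for right-angled pentagons, the simple orthogonal geodesic from $\eta$ to itself has length $L/2$. Double $D$ along $\gamma$ and $\eta$, and graft cylinders to obtain $X$. The doubled arc is a geodesic $\sigma$ of length $L$, which cuts off a one-holed torus containing $\gamma$.

Let $U=\pm(b/\alpha_1)H$, chosen odd under the doubling and positive on $D$. It vanishes on $\gamma$ and $\eta$, and it is even under the reflection exchanging the two hexagons of $D$. If $y\geq0$ is the height along the cylinder at $\partial_1$, then $U-y$ is bounded and harmonic, so $U\geq y$ there. We will show that the flux of $U$ through $\gamma$ exceeds $1.01\,c$ for some small $c$.

\head{The limit $c=0$.} In this limit $\gamma$ is a cusp. On one hexagon, let $\rho$ be the distance from $\partial_1$, and let $x\in[0,B]$ be the position along it, with $B=b/2$. The cusp is at $x=0$, $\rho=\infty$. The curves $\tanh\rho=C\cosh(x-x_0)$ with $0<C<1$ are geodesics. Two of them are orthogonal if $CC'\cosh(x_0-x_0')=1$. When such a geodesic is disjoint from the line $x=0$, its distance from that line has hyperbolic cosine $C\sinh x_0/\sqrt{1-C^2}$.

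The side from the cusp to $\eta$ has $(C,x_0)=(1/\cosh R,R)$, where $x=R$ is its common perpendicular with $\partial_1$. The side $\eta$ has $x_0=B$, and hence $C=\cosh R/\cosh(B-R)$. Its distance from $x=0$ is $L/4$, so
\begin{align}
\cosh^2(L/4)=\cosh^2R\,\frac{\sinh B}{\sinh(B-2R)}.
\end{align}
The right side increases with $R$, and tends to $(e^R\cosh R)^2$ as $B\to\infty$. Since $\cosh(50/4)>e^6\cosh6$, we have $R>6$ for large $b$. Fix such a $b$, with $b\geq101L$.

Setting $\sin y=-\tanh\rho$ extends the conformal coordinate $x+iy$ from the cylinder to the hexagon. The side from the cusp to $\eta$ becomes $y=-h(x)$, where $h(0)=\pi/2$ and $h'\leq0$ on $[0,R]$. On the region $Q=\{0\leq x\leq6,\ -h(x)\leq y\leq6\}$, consider the harmonic function
\begin{align}
\psi=\psi_0\cos\frac{\pi x}{12}\,\cosh\frac{\pi(y+\pi/2)}{12},\qquad\psi_0=\frac{6}{\cosh\big(\pi(6+\pi/2)/12\big)}>1.62.
\end{align}
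It vanishes at $x=6$, is at most $6$ at $y=6$, and has zero normal derivative at $x=0$. On $y=-h(x)$, its outward derivative is a positive multiple of $-h'\psi_x-\psi_y\leq0$.

By Harnack's theorem, along a sequence $c\to0$ the functions $U$ converge locally uniformly, either to $+\infty$ or to a harmonic function $U_0\geq0$. In the second case $U_0\geq6$ at $y=6$, and by symmetry $U_0$ has zero normal derivative on $x=0$ and on $y=-h(x)$. The minimum principle then gives $U_0\geq\psi$ on $Q$. To exclude a minimum at the cusp, add a small multiple of the Green function with its pole there, and let the multiple go to zero. Since $\psi=\psi_0$ at the cusp, $U_0>1.6$ on a horocycle close to it.

In both cases there is a small $c>0$ for which $U>1.6$ on a curve equidistant from $\gamma$ inside its collar. The annulus between that curve and $\gamma$ has modulus less than $\pi/2c$. The flux of $U$ is the difference of its mean values on the two ends divided by the modulus, so it exceeds $3.2\,c/\pi>1.01\,c$. Therefore
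\begin{align}\label{super}
\lambda|\alpha_X(\gamma)|>\frac{\lambda\alpha_1}{b}\,1.01\,c=\Big(1-\frac Lb\Big)1.01\,c\geq\ell_\gamma.
\end{align}

\head{Twisting.} Now twist along $\sigma$ by an amount between $0$ and $L/2$. Lengths inside the one-holed torus do not change. The pair of pants on the other side of $\sigma$ has an isometry that exchanges the external borders and rotates $\sigma$ by $L/2$. So the final surface is the initial one with its punctures exchanged, and $\alpha_X(\gamma)$ has changed sign. At some intermediate twist it vanishes.

Let $\delta_k$ be the curves of Section \ref{obstruction}. For large $k$, the quantity \eqref{spiral} with $\alpha=\alpha_X$ is negative at zero twist, by \eqref{super}, and positive at the intermediate twist. So \eqref{tadpole} holds for $\delta_k$ somewhere on this compact path. At that point $|\alpha_X(\delta_k)|=(\ell_{\delta_k}-L)/\lambda$, which tends to infinity with $k$.

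\end{document}
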